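\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathfrak X}
\newcommand{\M}{\mathfrak M}
\newcommand{\W}{\mathfrak W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\mathcal Hom}

\begin{document}
\title[Berezin integrals on supermoduli space]
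{Berezin integrals on supermoduli space, powers of the Donagi--Witten
class, and residues at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every algebraic procedure reducing Berezin integrals
  over the moduli space of supercurves of genus $g$ to integrals over
  the moduli space of spin curves involves correction terms on
  $(g-1)$-fold intersections of charts. For even supercurves with one
  puncture, $g$-fold intersections are necessary and sufficient. The
  obstructions are powers of the Donagi--Witten class. We detect them
  by a residue along a tower of elliptic tails.
\end{abstract}
\maketitle

\section{Introduction}\label{s-1}
Let $\X$ be a complex supermanifold of dimension $N|M$ with reduced
space $X$. To integrate a section $\Phi$ of the Berezinian of $\X$
over an $N$-cycle, one first integrates out the odd variables and
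obtains an $N$-form on $X$. This requires a projection $\X\to X$, which
in general exists only on the sets $U_i$ of a covering. The forms
obtained on $U_i$ and $U_j$ differ by an exact form, whose primitive
has to be integrated over the wall between the two sets. The primitives
in turn fail to match on triple intersections, and so on. The outcome
is a formula
\begin{equation}\label{e-1}
  \int\Phi=\sum_{p\geq0}\ \sum_{i_0<\dots<i_p}\pm
  \int_{C_{i_0\dots i_p}}I_{i_0\dots i_p}\Phi ,
\end{equation}
where $C_{i_0\dots i_p}\subset U_{i_0}\cap\dots\cap U_{i_p}$ is a cell
of codimension $p$ in the cycle and $I_{i_0\dots i_p}$ is a
differential operator with values in $(N-p)$-forms. We call such a
system of operators an {\em integration scheme}, and the largest $p$
that occurs its {\em depth}. The operators need not come from
projections. If $\X$ is algebraic, we write $d(\X)$ for the least depth
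of an algebraic scheme.

The case of interest in superstring perturbation theory is the moduli
space $\M_g$ of supercurves. Felder and Kazhdan \cite{FK} studied how
the integrals of that theory depend on the cut-off at the boundary,
starting from an integrand on an ordinary manifold. We are concerned
with the preceding step, in which this integrand is produced. In genus
two a single term of \eqref{e-1} suffices, and the computations of
D'Hoker and Phong \cite{DP} rest on this fact. In higher genus one uses
the vertical integration of Sen and Witten \cite{SW}, a procedure of
the form \eqref{e-1} with corrections of increasing codimension. The
aim of this paper is to determine how many of these corrections are
unavoidable.

Donagi and Witten \cite{DW} proved that $\M_g$ has no projection for
$g\geq5$. Donagi and Noja \cite{DN} treated the even component in genus
four, and Corr\^ea, Donagi and Noja \cite{CDN} treated both components
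$\M_g^\pm$ for all $g\geq3$. These theorems assert that a class
$\omega$ of cohomological degree one is nonzero. They give no
information on the terms of \eqref{e-1} with $p\geq2$. They do not even
exclude depth zero, since a supermanifold without a projection may have
a global integration operator (Example \ref{ex-conic}).

Our main result is that
\begin{equation}\label{e-2}
  g-2\leq d(\M_g^\pm)\leq g-1,\qquad d(\M_{g,1}^+)=g-1,
\end{equation}
where $\M_{g,1}^+$ is the space of even supercurves with one
Neveu--Schwarz puncture, see Theorem \ref{t-depth}. The upper bound
$g-1$ is the integer part of $M/2$, and this bound holds for every
supermanifold. So the integration problem on $\M_{g,1}^+$ is as
complicated as its odd dimension allows, and on $\M_g^\pm$ it is within
one step of being so. The lower bounds come from the relations
\begin{equation}\label{e-3}
  \omega^{g-2}\neq0\ \text{ on }\M_g^\pm,\qquad
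  \omega^{g-1}\neq0\ \text{ on }\M_{g,1}^+,
\end{equation}
which remain true when vector fields are replaced by differential
operators of any order (Theorem \ref{t-power}). One consequence is that
for $g\geq3$ no holomorphic differential operator integrates out the
odd moduli.

Two questions remain open. We show that $d(\M_g^\pm)=g-2$ for $g\leq5$,
but for larger $g$ we obtain this equality only under Looijenga's
conjecture on affine coverings of the moduli space of curves. Also,
apart from Corollary \ref{c-hol}, we work with algebraic schemes and do
not exclude holomorphic ones of smaller depth with essential
singularities at the boundary.

The proof is a residue calculation. Starting from a curve of genus two,
we attach $g-2$ elliptic tails, each at a point moving over the whole
curve constructed so far. This gives a compact family $Z$ of dimension
$g-2$ in the boundary. We construct a section along $Z$ whose pairing
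with $\omega^{g-2}$ is nonzero. The main difficulty is that the class
might still become trivial once poles along the boundary are allowed.
To exclude this we extend the section to the formal neighbourhood of
$Z$, using a linear model for the neighbourhood of an elliptic tail
divisor (Theorem \ref{t-tube}) and a vanishing theorem (Theorem
\ref{t-van}).

Several ingredients have antecedents. The calculation on a single
moving point is that of \cite{DW}. Elliptic tails were used to
transport $\omega$ to the compactified moduli space in \cite{CN}, and
\cite{CDN} also proceeds by degeneration. The tower is a holomorphic
analogue of the iterated unit tangent bundles of Mess \cite{Mess}, and
our gluing resembles the bubbling of handles in \cite{KZ}. Berezin
integration was expressed through differential operators by Rothstein
\cite{Rothstein}.

In Section \ref{s-2} we define integration schemes, their obstruction
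classes and the residue. The results on supermoduli spaces are stated
in Section \ref{s-3}. Section \ref{s-4} is devoted to the tower of
elliptic tails, and Section \ref{s-5} to the residue calculation.

\section{Integration over odd variables}\label{s-2}
Let $\X$ be a smooth separated Deligne--Mumford superstack of finite
type over $\mathbb C$, of dimension $N|M$. Sheaves are taken in the
\'etale topology of the reduced stack $X$. We denote by
$J\subset\cO_\X$ the ideal generated by odd functions and set
$E=J/J^2$, so that $J^s/J^{s+1}=\Lambda^sE$. The Berezinian $\Ber$ of
$\X$ contains the canonical bundle of $X$ as the subsheaf $K=J^M\Ber$.

\subsection{The obstruction class}
A {\em projection} is an even algebra homomorphism
$\pi^*\colon\cO_X\to\cO_\X$ lifting the identity of $\cO_X$. On an
affine chart with \'etale coordinates, projections correspond
bijectively to even lifts of the coordinates. If $\pi_i$ are local
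projections, then $\pi_j^*-\pi_i^*$ is a derivation modulo $J^3$. This
cocycle defines the class
\[
  \omega\in H^1(X,\Lambda^2E\otimes T_X),
\]
with cup powers $\omega^k\in H^k(X,\Lambda^{2k}E\otimes T_X^{\otimes k})$.
We use two properties of $\omega$.
\begin{enumerate}
\item[(O1)] For a morphism $\phi\colon\X\to\mathfrak Y$, the classes of
  $\X$ and $\mathfrak Y$ have the same image in
  $H^1(X,\Lambda^2E\otimes\phi^*T_Y)$. Indeed, the two cocycles differ
  by the coboundary of
  $\phi^*\pi^*_{\mathfrak Y,i}-\pi^*_{\X,i}\phi^*$.
\item[(O2)] Let $\Delta\subset\X$ be a normal crossing divisor with
  reduction $D$. Call a projection {\em logarithmic} if it sends an
  equation of each branch of $D$ to an equation of the corresponding
  branch of $\Delta$. Such projections exist locally and define a lift
  of $\omega$ to $H^1(X,\Lambda^2E\otimes T_X(-\log D))$, still denoted
  by $\omega$. They induce projections on the branches, so this lift
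  restricts to the class of each branch.
\end{enumerate}

\subsection{Integration schemes}
A differential operator from a vector bundle on $X$ to $\cO_\X$ is,
locally, a finite sum of terms $a\,\pi^*\circ\partial$. Here
$a\in\cO_\X$ and $\partial$ is a differential operator on $X$ with
values in $\cO_X$. Dually, a differential operator from $\Ber$ to a
vector bundle on $X$ is locally a sum of terms
$\partial\circ\pi_*\circ a$, where $\pi_*\colon\Ber\to K$ is the
integration along the fibres of $\pi$. By Taylor's formula these
notions do not depend on $\pi$.

\begin{definition}
  An {\em integration scheme} consists of an affine \'etale covering
  $(U_i)$ of $X$ and \v Cech cochains $I^p=(I_{i_0\dots i_p})$ of
  differential operators $\Ber\to\Omega_X^{N-p}$ such that
  \begin{enumerate}
  \item[(i)] $I_i=\pi_{i*}+d\circ R_i$ for a projection $\pi_i$ and a
    differential operator $R_i$;
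  \item[(ii)] $\delta I^{p-1}=d\circ I^p$ for all $p\geq1$.
  \end{enumerate}
  Its {\em depth} is the largest $p$ with $I^p\neq0$. The least depth
  of a scheme is denoted by $d(\X)$.
\end{definition}

It is convenient to pass to formal adjoints. Let $\cK_p$ be the sheaf
of differential operators $\Omega^p_X\to\cO_\X$. With the differential
$P\mapsto P\circ d$, the complex $\cK_\bullet$ is locally the Spencer
complex of $X$ tensored with $\cO_\X$. It is therefore a resolution of
$\cO_\X$ by locally free modules, with augmentation $P\mapsto P(1)$.
The adjoint of $\pi_*$ is $\pi^*$. After a change of signs, a scheme is
thus the same as a system of $p$-cochains $P^p$ with values in $\cK_p$
such that
\begin{equation}\label{e-P}
  P_i(1)=1,\qquad \delta P^{p-1}=P^p\circ d .
\end{equation}
In other words, it is a cocycle of total degree zero in the \v Cech
complex of $\cK_\bullet$ that lifts the section $1$.

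Let $\cD_+\subset\cK_0$ be the subsheaf of operators annihilating
constants. The cocycle $\pi_j^*-\pi_i^*$ defines a class
$\tilde\omega\in H^1(X,\cD_+)$. Its power $\tilde\omega^k$ has
coefficients in $\cD_+^{\otimes k}$, the tensor product being taken
over $\cO_\X$. We have an inclusion
\begin{equation}\label{e-incl}
  \Lambda^{2k}E\otimes T_X^{\otimes k}\subset
  \cD_+^{\otimes k}/J^{2k+1}\cD_+^{\otimes k},
\end{equation}
and $\omega^k$ and $\tilde\omega^k$ have the same image in the
cohomology of the right-hand side.

\begin{prop}\label{p-depth}\
  \begin{enumerate}
  \item[(i)] There is a scheme for which $P^p$ takes values in
    $J^{2p}$. In particular $d(\X)\leq M/2$.
  \item[(ii)] $d(\X)$ is at most the cohomological dimension of $X$ for
    quasi-coherent sheaves.
  \item[(iii)] If $d(\X)<k$ then $\tilde\omega^k=0$.
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) Take a covering by affine charts with \'etale coordinates. The
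  projections on $U_{i_0\dots i_p}$ form an affine space, and a
  polynomial map from the boundary of a simplex to an affine space
  extends to the simplex. By induction on $p$ we can therefore choose
  families $\pi_{i_0\dots i_p}$ of projections, depending polynomially
  on a point of the $p$-simplex and compatible with faces. The pull-back
  of $\eta\in\Omega^p_X$ by such a family gives a $p$-form on the
  simplex with values in $\cO_\X$. Let $P_{i_0\dots i_p}(\eta)$ be its
  integral. Then \eqref{e-P} is Stokes's formula. The family is constant
  modulo $J^2$, so $P^p$ takes values in $J^{2p}$.

  (ii) The last component $P^p$ of a scheme of depth $p$ is a \v Cech
  cocycle. If $p$ exceeds the cohomological dimension, then
  $P^p=\delta h$. Subtracting the total coboundary of $h$ lowers the
  depth.

  (iii) The complex $\cK_\bullet^{\otimes k}$ of differential operators
  in $k$ arguments is again a resolution of $\cO_\X$. A scheme $P$
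  gives two cocycles in its \v Cech complex that lift $1$: the
  composition of $P$ with the wedge product of $k$ forms, and the
  $k$-th cup power of $P$. These are therefore cohomologous. Evaluation
  on $(df_1,\dots,df_k)$ is a morphism of complexes
  $\cK_\bullet^{\otimes k}\to\cD_+^{\otimes k}[k]$. It sends the first
  cocycle to zero if $P^k=0$. It sends the second to the $k$-th power of
  $P^1\circ d=\delta P^0$, up to sign. Finally $\delta P^0$ represents
  $\tilde\omega$, since $P_i-\pi_i^*\in\cD_+$.
\end{proof}

\begin{example}\label{ex-conic}
  Glue two copies of $\mathbb C^{1|2}$ by
  \[
    z'=\frac1z+\frac{\theta_1\theta_2}{z^3},\qquad
    \theta_i'=\frac{\theta_i}{z^2}.
  \]
  Here $X=\mathbb P^1$ and $\omega$ is represented by
  $\pm z^{-1}\theta_1\theta_2\partial_z$, a generator of
  $H^1(\mathbb P^1,\cO(-2))$. Hence there is no projection. On the other
  hand, the operator
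  \[
    Pf=f(z)+\tfrac12\,\theta_1\theta_2f''(z)
  \]
  has the same form in both charts, because
  $\partial_w^2=z^4\partial_z^2+2z^3\partial_z$ for $w=1/z$. Thus
  $d(\X)=0$ although $\omega\neq0$.
\end{example}

\subsection{Residues}\label{ss-res}
Let $W$ be a complex orbifold with an \'etale map to $X$, and let $\W$
be the induced superorbifold. Suppose that $H=H_1+\dots+H_c$ is a sum
of effective divisors on $W$ whose intersection $Z$ is compact and of
codimension $c$. Set $k=N-c$. A hat denotes completion along $Z$, and
$(*H)$ denotes poles of arbitrary finite order along $H$. For
$\mathcal M=K$ or $\Ber$ we have an exact sequence
\begin{equation}\label{e-cech}
  0\to\mathcal M\to\bigoplus_i\mathcal M(*H_i)\to\dots\to
  \mathcal M(*H)\to\mathcal Q\to0,
\end{equation}
since local equations of the $H_i$ form a regular sequence along $Z$.
The sheaf $\mathcal Q$ is supported on $Z$, and the last map extends to
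$\widehat{\mathcal M}(*H)$. We define the residue as the composition
\[
  \Res\colon H^k(Z,\widehat{\mathcal M}(*H))\to H^k(Z,\mathcal Q)\to
  H^N_c(W,\mathcal M)\to\mathbb C .
\]
The middle arrow is the connecting map of \eqref{e-cech} and the last
one is integration. For $\mathcal M=\Ber$ integration is induced by the
morphism $\Ber\to\Omega_W^\bullet[N]$ in the derived category defined by
the scheme of Prop.~\ref{p-depth} (i). On $K\subset\Ber$ this morphism
is the usual inclusion. Hence {\em the residue on $\Ber$ extends the
residue on $K$}.

For $\mathcal M=K$ this is the Grothendieck residue along $Z$, see
\cite{Hartshorne}. It has the following standard properties, up to
nonzero constant factors.
\begin{enumerate}
\item[(R1)] The residue of a class with coefficients in $\widehat K(H)$
  is the trace of its restriction to $Z$. Here $K(H)|_Z$ is identified
  with the dualizing sheaf of $Z$ by adjunction.
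\item[(R2)] Let $f\colon W'\to W$ be a proper flat family of curves with
  smooth total space, and equip $W'$ with the divisors $f^*H_i$. Then
  $\Res_{W'}=\Res_W\circ f_*$, where $f_*$ is induced by the trace map
  $Rf_*K_{W'}\to K_W[-1]$.
\end{enumerate}
The first is Cauchy's formula. The second is Fubini's theorem, as the
sequence \eqref{e-cech} on $W'$ is the pull-back of that on $W$,
tensored with the relative dualizing sheaf.

\section{Supermoduli spaces}\label{s-3}
Let $g\geq2$. We denote by $\M_{g,n}$ the stack of smooth supercurves of
genus $g$ with $n$ Neveu--Schwarz punctures, and by $S_{g,n}$ its
reduced stack, the stack of pointed spin curves. A superscript $\pm$
indicates the parity of the spin structure. The odd dimension is
$2g-2+n$.

\begin{theorem}\label{t-depth}\
  \begin{enumerate}
  \item[(i)] $g-2\leq d(\M_g^\pm)\leq g-1$, and $d(\M_g^\pm)=g-2$ for
    $g\leq5$.
  \item[(ii)] $d(\M_{g,1}^+)=g-1$.
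  \end{enumerate}
\end{theorem}

The lower bounds are consequences of the following statement.

\begin{theorem}\label{t-power}
  Let $\X=\M_g^\pm$ and $k=g-2$, or let $\X=\M_{g,1}^+$ and $k=g-1$.
  Then the image of $\omega^k$ under the inclusion \eqref{e-incl} is
  nonzero. In particular $\omega^k\neq0$ and $\tilde\omega^k\neq0$.
\end{theorem}

Theorem \ref{t-depth} follows from Theorem \ref{t-power} and
Prop.~\ref{p-depth}. For the equality in (i) we use that the moduli
space of curves of genus $g\leq5$ is a union of $g-1$ affine open sets
\cite{FP}, so that $S_g$ has cohomological dimension at most $g-2$.
Looijenga's conjecture \cite{FL} predicts such a covering in every
genus.

\begin{cor}\label{c-cover}
  At least $g-1$ Zariski open sets are needed to cover $\M_g^\pm$, if
  each of them is to have an algebraic projection or, more generally, a
  scheme of depth zero.
\end{cor}
\begin{proof}
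  If $\tilde\omega$ vanishes on each member of a covering by $m$ open
  sets, then $\tilde\omega^m=0$.
\end{proof}

\begin{cor}\label{c-hol}
  For $g\geq3$ there is no holomorphic differential operator
  $\Ber\to K$ on $\M_g^\pm$ that is locally of the form
  $\pi_*+d\circ R$.
\end{cor}
\begin{proof}
  Such an operator has bounded order, since $S_g^\pm$ is connected. The
  even part of its adjoint trivializes $\tilde\omega$ in the analytic
  cohomology of a subsheaf of the even part of $\cD_+$ that is a finite
  extension of vector bundles. These sheaves descend to the moduli space
  of curves with level four structure. For $g\geq3$ this space has a
  normal projective compactification with boundary of codimension at
  least two, the normalized Satake compactification. Hence holomorphic
  sections of algebraic vector bundles on it are algebraic \cite{Serre}.
  Applied to extensions of $\cO$ by a vector bundle, this shows that
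  algebraic $H^1$ injects into analytic $H^1$. By the five lemma both
  properties pass to finite extensions of vector bundles. So
  $\tilde\omega=0$, contrary to Theorem \ref{t-power}.
\end{proof}

\begin{remark}
  These results concern procedures that apply to all sections of the
  Berezinian. They do not rule out cancellations for a particular
  integrand.
\end{remark}

We prove Theorem \ref{t-power} in Section \ref{s-5}. The next section
constructs the subspace along which the residue is taken.

\section{Towers of elliptic tails}\label{s-4}
Let $\overline\M_{g,n}$, $n=0,1$, be the stack of stable supercurves
{\em of compact type}, and $\overline S_{g,n}$ its reduced stack. All
nodes are then of Neveu--Schwarz type. By \cite{AJ}, $\overline S_{g,n}$
classifies twisted stable curves $C$, with stabilizer $\mu_2$ at each
node, together with a line bundle $L$ whose square is the dualizing
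sheaf. We use the following facts from \cite{FKP}.
\begin{enumerate}
\item[(S1)] $\overline\M_{g,n}$ is a smooth separated Deligne--Mumford
  superstack. Its boundary $\Delta$ is a normal crossing Cartier
  divisor. The gluing morphism
  $\M_{g,1}\times\M_{1,1}\to\overline\M_{g+1}$ is \'etale onto a branch
  of $\Delta$.
\item[(S2)] The Kodaira--Spencer map and Serre duality identify $E$ with
  the bundle with fibre $H^0(C,L^3)$ for $n=0$, and $H^0(C,L^3(p))$ for
  $n=1$, where $p$ is the marked point.
\end{enumerate}
Near a node the universal twisted curve is $[\{xy=t\}/\mu_2]$, where $t$
is an equation of the corresponding branch of the boundary $D$. The
universal curve over $\overline S_g$ is $\overline S_{g,1}$. When the
marked point reaches a node a rational bridge is inserted, and $x,y$ are
the parameters of the two resulting nodes.

Let $V$ be a complex orbifold with an \'etale map to $\overline S_g$, and
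let $f\colon\cC\to V$ be the induced twisted curve. We call $V$
{\em marked} if the first homology groups of the fibres are given a
symplectic basis, locally constant on $V$. For $\tau$ in the upper
half-plane $\mathbb H$ let
$\mathbb T_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, with flat
coordinate $u$ and a fixed spin structure of either parity. Fix
$\tau_0\in\mathbb H$.

\begin{theorem}\label{t-tube}
  Let $V$ be marked, and denote by $t$ the fibre variable on the total
  space of the line bundle $L^{-1}$ on $\cC$. A neighbourhood $V'$ of
  $\cC=\{t=0,\ \tau=\tau_0\}$ in $\operatorname{Tot}(L^{-1})\times\mathbb H$
  has an \'etale map to $\overline S_{g+1}$ whose restriction to $t=0$
  attaches the tail $\mathbb T_\tau$ at the marked point. The boundary
  of $V'$ is the sum of $\{t=0\}$ and the preimage of the boundary of
  $\cC$, and $V'$ is marked.
\end{theorem}
\begin{proof}
  A point of $\cC$ is a stable pointed curve $(C,p)$. For $\xi\in T_pC$
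  let $\nu_\xi$ be the differential with vanishing $A$-periods whose
  only pole is a double pole at $p$, with leading coefficient $\xi$. It
  has no residues at the nodes, as they are separating. It depends
  holomorphically on $(C,p,\xi)$, since the $A$-periods split the
  inclusion of vector bundles $H^0(C,K_C)\subset H^0(C,K_C(2p))$.

  Locally on $\cC$ choose a frame $t_0$ of $L^{-1}$, and put
  $\xi_0=t_0^2$. Choose a primitive $1/z$ of $\nu_{\xi_0}$ near $p$. Then
  $z$ is a coordinate centred at $p$. At the point $t\,t_0$ of $L^{-1}$
  we plumb $C$ and $\mathbb T_\tau$ by the equation $zu=t^2$, and we
  glue the spin structures by $\sqrt{du}=t\sqrt{\nu_{\xi_0}}$. Like every
  plumbing family over a versal family of nodal curves, this family is
  versal near $t=0$, and $t$ is the parameter of the new node.

  On the gluing annulus $u$ is a primitive of $\nu_\xi$ with
  $\xi=(t\,t_0)^2$. So the construction does not depend on the frame.
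  Another primitive, $1/z'=1/z+b$, replaces $u$ by $u'=u+bt^2=u(1+bz)$.
  The map $(z,u)\mapsto(z',u')$ is an automorphism of the local model
  $zu=t^2$, including its nodal fibre. It extends by the identity on $C$
  and by a translation on $\mathbb T_\tau$, and this translation lifts
  to the spin structure preserving $\sqrt{du}$. These isomorphisms
  satisfy the cocycle condition, so the local families glue. The old
  nodes are not affected by the plumbing. A marking is given by that of
  $V$ and the standard basis of $H_1(\mathbb T_\tau)$.
\end{proof}

We now iterate. Let $V_2$ be a small ball in the versal deformation of
a smooth even spin curve of genus two, with the three coordinate
hyperplanes as divisors $H_i$. Given $V_g$, let $f\colon\cC_g\to V_g$ be
its curve and set $V_{g+1}=V_g'$. We equip $\cC_g$ with the preimages of
the $H_i$. We equip $V_{g+1}$ with their preimages and with the two new
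divisors $\{t=0\}$ and $\{\tau=\tau_0\}$. In each case $H=D+B$, where $D$
is the boundary and $B$ is principal. The intersections $Z_g\subset V_g$
of these divisors are compact: $Z_2$ is a point and
$Z_{g+1}=f^{-1}(Z_g)$ has dimension $g-1$. We shrink $V_g$ around $Z_g$
whenever needed.

All tails are taken even, except that the last one is taken odd when we
study $\M_g^-$. Thus whenever we use $f\colon\cC_g\to V_g$, all the
components of the curves over $Z_g$ carry spin structures without
sections, and
\begin{equation}\label{e-acyclic}
  f_*L=R^1f_*L=0 .
\end{equation}

Let $W=V_g$ and $k=g-2$, or let $W=\cC_g$ and $k=g-1$. In both cases the
intersection $Z\subset W$ of the $H_i$ is $Z_{k+2}$. The tower provides
maps $r_j\colon W\to\cC_j$ for $2\leq j\leq k+1$. They pull back
equations of boundary branches to monomials in such equations, up to
units. We set
\[
  \Omega_j=r_j^*\Omega^1_{\cC_j}(\log D),\qquad
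  \cG_W=K_W(H)\otimes(\det E)^{-1}\otimes\Omega_2\otimes\dots\otimes
  \Omega_{k+1}.
\]

\begin{definition}
  Every vector bundle on the point $Z_2$ is {\em positive}. A vector
  bundle on $Z_{g+1}$ is {\em positive} if it has a finite filtration
  with quotients $f^*\cP\otimes L^a$, where $a\geq0$ and $\cP$ is
  positive on $Z_g$. A bundle on $W$ is positive if its restriction to
  $Z$ is.
\end{definition}

Extensions and tensor products of positive bundles are positive.

\begin{theorem}\label{t-van}
  The bundles $E$ and $\Omega_j$ on $W$ are positive. If $\cP$ is a
  direct summand of a positive bundle on $W$, then
  \[
    H^i(Z,(\cG_W\otimes\cP)^\wedge)=0\quad\text{for } i>0,
  \]
  and every section of $(\cG_W\otimes\cP)|_Z$ extends to the formal
  neighbourhood of $Z$.
\end{theorem}

\begin{example}
  For $W=V_3$ the space $Z$ is a curve of genus two and
  $\cG_W|_Z\cong\Omega_2\otimes L$. The factor $\Omega_2$ is essential.
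  Without it the vanishing would fail on the first order neighbourhood,
  where one meets $H^1(Z,L^2)\neq0$.
\end{example}

For $m\geq2$ let $E^{(m)}$ be the vector bundle on $V_g$ with fibre
$H^0(C,L^m)$. Then $E^{(3)}=E$, and the logarithmic Kodaira--Spencer map
identifies $E^{(4)}$ with $\Omega^1_{V_g}(\log D)$. On $\cC_g$ we thus
have an exact sequence
\begin{equation}\label{e-Omega}
  0\to f^*E^{(4)}\to\Omega_g\to L^2\to0 .
\end{equation}
For $m\geq3$ we have $H^1(C,L^m)=H^0(C,L^{2-m})^*=0$, because $L$ has
positive degree on every component of $C$.

\begin{lemma}\label{l-push}
  Let $a\geq1$. Then $R^1f_*(\Omega_g\otimes L^a)=0$, and
  $f_*(\Omega_g\otimes L^a)$ is an extension of bundles of the form
  $E^{(m)}$ and $E^{(4)}\otimes E^{(m)}$. For $a=1$ the map
  $f_*(\Omega_g\otimes L)\to f_*L^3=E$ is an isomorphism.
\end{lemma}
\begin{proof}
  Tensor \eqref{e-Omega} with $L^a$. For $a\geq3$ neither of the outer
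  terms has a higher direct image. For $a=1$ use \eqref{e-acyclic}. For
  $a=2$ the connecting map
  \[
    f_*L^4\to\Omega^1_{V_g}(\log D)\otimes R^1f_*L^2
    =\Omega^1_{V_g}(\log D)
  \]
  is dual to the Kodaira--Spencer map, so it is an isomorphism. Hence
  $R^1f_*$ vanishes and the direct image is $E^{(4)}\otimes E^{(2)}$.
\end{proof}

When several spaces occur together we write $E_g$ for the bundle $E$ on
$V_g$, and $E_{g,1}$ for that on $\cC_g$.

\begin{lemma}\label{l-pos}
  The bundles $E^{(m)}$, $E_{g,1}$, $\Omega_j$ and $\cO(-H_i)$ are
  positive. On $\cC_g\subset V_{g+1}$ we have
  \begin{equation}\label{e-E}
    0\to f^*E_g\to E_{g,1}\to L\to0,\qquad
    E_{g+1}|_{\cC_g}=E_{g,1}\oplus\cO\,e,
  \end{equation}
  where $e$ is a section supported on the tail, and
  \begin{equation}\label{e-G}
    \cG_{V_{g+1}}|_{\cC_g}\cong\cG_{\cC_g}\cong
    f^*\cG_{V_g}\otimes\Omega_g\otimes L .
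  \end{equation}
\end{lemma}
\begin{proof}
  Consider the curve $C\cup\mathbb T_{\tau_0}$ over a point $(C,p)$ of
  $\cC_g$, and let $l=\lfloor(m-1)/2\rfloor$. The sections of $L^m$ that
  vanish on the tail form the space $H^0(C,L^m(lp))$. The quotient of
  $E^{(m)}|_{\cC_g}$ by this subbundle is a fixed space of sections on
  the tail, so it is a trivial bundle. For odd $m$ it is a direct
  summand, since the sections on the two sides of the node are then
  independent. For $m=3$ it has rank one.

  The cohomology of $L^m$ does not change when a rational bridge is
  inserted. Hence the order of the pole at $p$ filters the subbundle with
  quotients
  \[
    f^*E^{(m)},\ L^{m-2},\ \dots,\ L^{m-2l}.
  \]
  Here we use $H^1(C,L^m)=0$ for $m\geq3$, while $l=0$ for $m=2$. All the
  exponents are positive. This proves \eqref{e-E} and, by induction on
  $g$, the positivity of $E^{(m)}$ and $E_{g,1}$.

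  The positivity of $\Omega_j$ now follows from \eqref{e-Omega}, since
  pull-backs of positive bundles are positive. Each $\cO(-H_i)$ is either
  trivial or the pull-back of $L$ from some $\cC_j$. Finally, adjunction
  gives
  \[
    K_{V_{g+1}}(H)|_{\cC_g}=K_{\cC_g}(H)=f^*K_{V_g}(H)\otimes L^2,
  \]
  and \eqref{e-E} gives
  $\det E_{g+1}|_{\cC_g}\cong\det E_{g,1}=f^*\det E_g\otimes L$. This
  proves \eqref{e-G}.
\end{proof}

\noindent{\em Proof of Theorem \ref{t-van}.}
The first assertion is part of Lemma \ref{l-pos}. For the others we may
assume that $\cP$ is positive. We first show by induction that
\begin{equation}\label{e-vanZ}
  H^i(Z,\cG_W|_Z\otimes\cP)=0\quad\text{for } i>0
\end{equation}
for every positive bundle $\cP$ on $Z$. This is clear on $Z_2$. On
$Z_{g+1}$ it suffices to treat $\cP=f^*\cP'\otimes L^a$ with $a\geq0$.
By \eqref{e-G} and Lemma \ref{l-push}, the derived direct image of
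$\cG_W\otimes\cP$ on $Z_g$ is
\[
  \cG_{V_g}\otimes\cP'\otimes f_*(\Omega_g\otimes L^{a+1}),
\]
placed in degree zero. The last factor is positive by Lemmas
\ref{l-push} and \ref{l-pos}, so the induction hypothesis applies.

Let $\mathcal I$ be the ideal of $Z$. Then
$\mathcal I^n/\mathcal I^{n+1}$ is a direct sum of products of the
$\cO(-H_i)|_Z$, so it is positive. By \eqref{e-vanZ}, the higher
cohomology of $\cG_W\otimes\cP$ vanishes on every infinitesimal
neighbourhood of $Z$, and sections extend from each neighbourhood to the
next. Passing to the limit completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{t-power}}\label{s-5}
The theorem is trivial for $k=0$. In the other cases let $W$ be $V_g$ or
$\cC_g$, according as $\X$ is $\M_g^\pm$ or $\M_{g,1}^+$. Pull back to
$W$ the logarithmic class $\omega$ of (O2), and apply the differential
of $r_j$. We obtain classes
$\omega_j\in H^1(W,\Lambda^2E\otimes\Omega_j^*)$. Their product
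\[
  \Pi=\omega_2\cdots\omega_{k+1}\in H^k(W,F),\qquad
  F=\Lambda^{2k}E\otimes\Omega_2^*\otimes\dots\otimes\Omega_{k+1}^*,
\]
is the image of $\omega^k$. Note that
\[
  \sHom(F,K(H))=\Lambda^{M-2k}E\otimes\cG_W ,
\]
where $M-2k$ is $2$ on $V_g$ and $1$ on $\cC_g$. The central step is the
following lemma.

\begin{lemma}\label{l-main}
  There is a homomorphism $\sigma\colon\widehat F\to\widehat K(H)$ on the
  formal neighbourhood of $Z$ such that $\Res(\sigma\Pi)\neq0$.
\end{lemma}
\begin{proof}
  We shall use the following observation. If two algebraic classes on
  $\overline S_{g,n}$ agree on $S_{g,n}$, then they become equal once
  poles of sufficiently high order along $D$ are allowed. They can
  therefore be interchanged under the residue. We say that such classes
  are {\em equal up to poles}. The proof goes by induction along the
  tower.

\subsection*{(a) Genus two}
On $V_2$ we have $F=\cO$ and $\Pi=1$. We take
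$\sigma=db_1\wedge db_2\wedge db_3/(b_1b_2b_3)$, where the $b_i$ are the
coordinates.

\subsection*{(b) An endomorphism of $E_g$}
Let $s\colon f^*E_g\to\Omega_g\otimes L$ be the map defined by the
inverse of the isomorphism in Lemma \ref{l-push}. The restriction of
$s(w)$ to vertical tangent vectors is $w\in f_*L^3$. Let $\bar\omega$ be
the image of $\omega_g\in H^1(\cC_g,\Lambda^2E_{g,1}\otimes\Omega_g^*)$
under the map
\[
  \Lambda^2E_{g,1}\to\Lambda^2E_{g,1}/\Lambda^2f^*E_g=f^*E_g\otimes L .
\]
Contracting with $s$ gives a class
$\langle s,\bar\omega\rangle\in H^1(\cC_g,f^*\End E_g\otimes L^2)$. Its
trace $A=f_*\langle s,\bar\omega\rangle$ is an endomorphism of $E_g$. We
claim that
\begin{equation}\label{e-A}
  A=\kappa\cdot\mathrm{id}\quad\text{for a constant }\kappa\neq0 .
\end{equation}

By continuity it suffices to compute on a smooth fibre $C$. Recall that
$\M_{g,1}$ is the universal supercurve over $\M_g$. Choose coordinates
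$(b|\eta)$ on $\M_g$ and relative superconformal coordinates
$(z_\alpha|\theta_\alpha)$ on charts covering $C$. Modulo terms
quadratic in $\eta$, the transition functions have the form
\[
  z_\alpha=h_{\alpha\beta}(z_\beta,b)+
  \frac{\partial h_{\alpha\beta}}{\partial z_\beta}\,
  \theta_\beta\sum_i\eta_i\gamma^i_{\alpha\beta}(z_\beta,b).
\]
Up to a common constant factor, the cocycle $\gamma^i$ represents the
Kodaira--Spencer class of $\partial/\partial\eta_i$ in
$H^1(C,L^{-1})$. The coordinates define local projections, and all of
them agree on the functions $b$. So on $C$ the class $\bar\omega$ is
represented, up to sign, by the vertical cocycle
$\sum_i\eta_i\,\theta\gamma^i\partial_z$, where $\theta$ is the frame of
the quotient $L$ in \eqref{e-E}. Therefore $A(w)$ is a fixed nonzero
multiple of $\sum_i\eta_i\langle\gamma^i,w\rangle$, where the bracket is
the Serre duality pairing. By (S2) this sum is a fixed nonzero multiple
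of $w$, which proves \eqref{e-A}.

\subsection*{(c) From $V_g$ to $\cC_g$}
Let $\sigma$ be a formal section of $\Lambda^2E_g\otimes\cG_{V_g}$ with
$\Res(\sigma\Pi)\neq0$. Apply to $f^*\sigma$ the map
\[
  w\wedge w'\mapsto w\otimes s(w')-w'\otimes s(w).
\]
By \eqref{e-G} the result is a formal section $\sigma'$ of
$f^*E_g\otimes\cG_{\cC_g}\subset E_{g,1}\otimes\cG_{\cC_g}$.

Let $\Pi'$ be the product class on $\cC_g$. Property (O1), applied to
$\M_{g,1}\to\M_g$, shows that for $j<g$ the class $\omega_j$ on $\cC_g$
is equal up to poles to the image of $f^*\omega_j$. We may thus replace
$\Pi'$ by $f^*\Pi\cdot\omega_g$. The factors $f^*\Pi$ and $\sigma'$
together have degree $2(g-2)+1=2g-3$ in the exterior algebra of
$f^*E_g$, and $E_g$ has rank $2g-2$. Hence $\Lambda^2f^*E_g$ does not
contribute to the product, and $\omega_g$ may be replaced by
$\bar\omega$.

By the projection formula, $f_*(\sigma'\Pi')$ is then obtained, up to
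sign, from $\sigma\Pi$ by applying to $\sigma$ the endomorphism
\[
  w\wedge w'\mapsto w\wedge A(w')-w'\wedge A(w)=2\kappa\,w\wedge w' .
\]
By (R2), $\Res(\sigma'\Pi')$ is a nonzero multiple of $\Res(\sigma\Pi)$.

\subsection*{(d) From $\cC_g$ to $V_{g+1}$}
By \eqref{e-E} and \eqref{e-G}, $\sigma'\wedge e$ is a section of
$\Lambda^2E_{g+1}\otimes\cG_{V_{g+1}}$ on the formal neighbourhood of
$Z_{g+1}$ in $\cC_g$. Since $\Lambda^2E_{g+1}$ is a direct summand of
the positive bundle $E_{g+1}^{\otimes2}$, Theorem \ref{t-van} extends the
restriction of $\sigma'\wedge e$ to $Z_{g+1}$ to a formal section
$\sigma''$ on $V_{g+1}$.

Let $\Pi''$ be the product class on $V_{g+1}$. The classes
$\sigma''\Pi''$ on $V_{g+1}$ and $(\sigma'\wedge e)\,\Pi''|_{\cC_g}$ on
$\cC_g$ have simple poles and the same restriction to $Z_{g+1}$. By
(R1) their residues agree up to a nonzero factor. Now apply (O2) to the
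branch $\M_{g,1}\times\M_{1,1}$, and (O1) to its projection onto
$\M_{g,1}$. It follows that $\Pi''|_{\cC_g}$ is equal up to poles to the
image of $\Pi'$. Hence $\Res(\sigma''\Pi'')$ is a nonzero multiple of
$\Res(\sigma'\Pi')$. This step is valid for a tail of either parity, and
the induction is complete.
\end{proof}

\noindent{\em Proof of Theorem \ref{t-power}.}
We extend $\sigma$ from vector fields to differential operators.

Locally on $W$ choose a logarithmic projection $\pi$. Choose coordinates
on $\cC_j$ adapted to the boundary. To a coordinate $y$ attach the vector
field $y\partial_y$ if $y$ defines a boundary branch, and $\partial_y$
otherwise. Write $\partial^\alpha$ for the monomials in these commuting
fields. Let $\cD_j$ be the $\cO_\W$-module of operators
$r_j^{-1}\cO_{\cC_j}\to\cO_\W$ freely generated by
\[
  \pi^*r_j^*\partial^\alpha,\qquad|\alpha|\geq1 .
\]
The map $r_j$ pulls back boundary coordinates to monomials times units.
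Hence, by Taylor's formula, a change of $\pi$ adds to this generator a
sum of terms $a\,\pi^*r_j^*\partial^{\alpha+\beta}$ with $|\beta|\geq1$
and $a\in J^{2|\beta|}$. So $\cD_j$ is globally defined. Let
\[
  \cF=(\cD_2\otimes\dots\otimes\cD_{k+1})\otimes\cO_\W/J^{2k+1},
\]
with tensor products over $\cO_\W$. Let $\cF_m\subset\cF$ be spanned by
the terms of total order $i$ with coefficient in $J^l$, where
$i-l\leq m$. These are globally defined coherent submodules, and they
exhaust $\cF$. The first nonzero one is $\cF_{-k}=F$. The quotient
$\cF_m/\cF_{m-1}$ is the vector bundle
\begin{equation}\label{e-gr}
  \bigoplus\Lambda^lE\otimes\Sym^{i_2}\Omega_2^*\otimes\dots\otimes
  \Sym^{i_{k+1}}\Omega_{k+1}^*
\end{equation}
on $W$, the sum being over $0\leq l\leq2k$ and $i_j\geq1$ with
$\sum_ji_j-l=m$.

Locally, fibre integration identifies $\sHom_{\cO_\W}(-,\Ber)$ with
$\sHom_{\cO_W}(-,K)$. This functor is therefore exact on extensions of
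vector bundles on $W$, and it sends a bundle $Q$ to $Q^*\otimes K$. Put
$\mathcal N=\widehat{\Ber}(\Delta)(*B)$, which contains $\widehat K(H)$.
The obstruction to extending a homomorphism $\cF_{m-1}\to\mathcal N$ to
$\cF_m$ lies in
\begin{equation}\label{e-obs}
  H^1\bigl(Z,((\cF_m/\cF_{m-1})^*\otimes K(H))^\wedge(*B)\bigr).
\end{equation}
Since all the $i_j$ are at least one, the dual of each summand of
\eqref{e-gr}, tensored with $K(H)$, is a direct summand of
\[
  \cG_W\otimes E^{\otimes(M-l)}\otimes\bigotimes_j\Omega_j^{\otimes(i_j-1)} .
\]
As $B$ is principal and $Z$ is compact, Theorem \ref{t-van} shows that
\eqref{e-obs} vanishes. Thus the homomorphism $\sigma$ of Lemma
\ref{l-main} extends to $\tilde\sigma\colon\cF_m\to\mathcal N$ for every
$m$.

Suppose now that the image of $\omega^k$ under \eqref{e-incl} is zero.
The stack $X$ is the complement of a Cartier divisor in
$\overline S_g^\pm$ or $\overline S_{g,1}^+$, and cohomology commutes with
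direct limits. So this class already vanishes in a sheaf of operators of
bounded order with poles of bounded order along the boundary. Pull back
to $W$, and restrict the $k$ arguments of the operators to functions
coming from $\cC_2,\dots,\cC_{k+1}$ respectively. We find that the image
of $\Pi$ in $H^k(W,\cF_m(*D))$ vanishes for some $m$. Applying
$\tilde\sigma$, we see that $\sigma\Pi$ vanishes in
$H^k(Z,\widehat{\Ber}(*H))$. The residue on $\Ber$ extends the residue
on $K$ by Section \ref{ss-res}, so $\Res(\sigma\Pi)=0$. This contradicts
Lemma \ref{l-main}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AJ} D. Abramovich and T. J. Jarvis, {\em Moduli of twisted spin
  curves}, Proc. Amer. Math. Soc. 131 (2003), 685--699.
\bibitem{CDN} M. Corr\^ea, R. Donagi and S. Noja, {\em Supermoduli spaces
  are non-projected in every genus $g\geq3$}, arXiv:2610.00490.
\bibitem{CN} M. Corr\^ea and S. Noja, {\em Compactified supermoduli space
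  is almost never projected}, arXiv:2606.06733.
\bibitem{DP} E. D'Hoker and D. H. Phong, {\em Lectures on two-loop
  superstrings}, arXiv:hep-th/0211111.
\bibitem{DN} R. Donagi and S. Noja, {\em Genus 4 supermoduli space is not
  projected}, arXiv:2608.24996.
\bibitem{DW} R. Donagi and E. Witten, {\em Supermoduli space is not
  projected}, arXiv:1304.7798.
\bibitem{FL} C. Faber and E. Looijenga, {\em Remarks on moduli of curves},
  in: Moduli of curves and abelian varieties, Vieweg, 1999.
\bibitem{FK} G. Felder and D. Kazhdan, {\em Divergent integrals, residues
  of Dolbeault forms, and asymptotic Riemann mappings}, Int. Math. Res.
  Not. (2017).
\bibitem{FKP} G. Felder, D. Kazhdan and A. Polishchuk, {\em The moduli
  space of stable supercurves and its canonical line bundle},
  arXiv:2006.13271.
\bibitem{FP} C. Fontanari and S. Pascolutti, {\em An affine open covering
  of $\mathcal M_g$ for $g\leq5$}, Geom. Dedicata 158 (2012), 61--68.
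\bibitem{Hartshorne} R. Hartshorne, {\em Residues and duality}, Lecture
  Notes in Math. 20, Springer, 1966.
\bibitem{KZ} M. Kontsevich and A. Zorich, {\em Connected components of the
  moduli spaces of Abelian differentials with prescribed singularities},
  Invent. Math. 153 (2003), 631--678.
\bibitem{Mess} G. Mess, {\em Unit tangent bundle subgroups of the mapping
  class groups}, IHES preprint, 1990.
\bibitem{Rothstein} M. Rothstein, {\em Integration on noncompact
  supermanifolds}, Trans. Amer. Math. Soc. 299 (1987), 387--396.
\bibitem{SW} A. Sen and E. Witten, {\em Filling the gaps with PCO's},
  J. High Energy Phys. 09 (2015), 004.
\bibitem{Serre} J.-P. Serre, {\em Prolongement de faisceaux analytiques
  coh\'erents}, Ann. Inst. Fourier 16 (1966), 363--374.
\end{thebibliography}
\end{document}
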